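\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\epsilon}{\varepsilon}

\title{Points of bounded height over $\FF_q[t]$ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Vermeulen's uniform bound for points of bounded height on projective plane curves over $\FF_q[t]$. The determinant method is replaced by a single count of linear conditions. The bound obtained has no factor $q^\epsilon$, and its dependence on the degree is $d^4$ in every characteristic. The same count recovers Vermeulen's auxiliary hypersurfaces in all dimensions, his bound for affine curves and his dimension growth theorem.
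\end{abstract}

\section{Introduction}

Let $K=\FF_q(t)$. The logarithmic height of a tuple $\xi$ of polynomials in $\FF_q[t]$ is $h(\xi)=\max_i\deg\xi_i$, and that of a point of projective space over $K$ is the height of a coprime tuple representing it. For a form $f\in\FF_q[t][x_0,\dots,x_n]$ defining a hypersurface $X$, and an integer $\ell\geq1$, we study
\[
N(f;\ell)=N(X;\ell)=\#\{\xi\in\PP^n(K)\mid f(\xi)=0,\ h(\xi)<\ell\}.
\]
For an arbitrary polynomial $f$, let $N_\mathrm{aff}(f;\ell)$ be the number of its zeros $\xi$ with coordinates in $\FF_q[t]$ and $h(\xi)<\ell$.

Over $\QQ$, uniform bounds for such counts come from the determinant method of Bombieri and Pila \cite{BP}, made $p$-adic by Heath-Brown \cite{HB} and global by Salberger \cite{Sal}. Walsh \cite{Wal15} showed that an integral projective curve of degree $d$ has $O_d(B^{2/d})$ rational points of height at most $B$, and Castryck, Cluckers, Dittmann and Nguyen \cite{CCDN} showed that the constant is $O(d^4)$.

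Vermeulen \cite[Thm.\,1.1]{Ver} carried this over to $\FF_q[t]$. For irreducible plane curves he proved
\[
N(f;\ell)\ll_\epsilon q^{1+\epsilon}d^{[8,\frac{14}{3},4]}q^{\frac{2(\ell-1)}{d}}.
\]
The three entries of the bracket apply when the characteristic $c$ is small ($c\leq d(d-1)$), large ($c>d(d-1)$) or very large ($c^{1-\epsilon}>27d^4$). Our main purpose is to give a simpler proof of this theorem, in the following stronger form.

\begin{theorem}\label{thm: projective}
If $f\in\FF_q[t][x_0,x_1,x_2]$ is a primitive irreducible form of degree $d$, then
\[
N(f;\ell)\ll q\,d^4q^{\frac{2(\ell-1)}{d}},
\]
with an absolute implied constant.
\end{theorem}

Paredes and Sasyk \cite{PS} extended the determinant proof to all global fields, again with $d^8$ in small characteristic. Binyamini, Cluckers and Kato \cite{BCK} reach $d^2$ at the price of a power of $\ell$ and a constant depending on $q$, using these earlier bounds as input.

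Affine curves are handled by another choice of parameters in the same estimate. The corresponding bound in \cite[Thm.\,1.2]{Ver} is $q^{1+\epsilon}d^{[7,3,3]}q^{(\ell-1)/d}(\ell+d^{[1,5/3,1]})$.

\begin{theorem}\label{thm: affine}
If $f\in\FF_q[t][x_1,x_2]$ is primitive and irreducible of degree $d$, then
\[
N_\mathrm{aff}(f;\ell)\ll q\,d^3q^{\frac{\ell-1}{d}}(\ell+d).
\]
\end{theorem}

We also recover the dimension growth theorem \cite[Thm.\,1.3]{Ver}, with its factors $q^{9+\epsilon}$ and $q^{1+\epsilon}$ lowered to $q^4$ and $1$.

\begin{theorem}\label{thm: growth}
If $X\subseteq\PP^n_K$ is an integral hypersurface of degree $d\geq64$, then
\[
N(X;\ell)\ll_n q^4d^{O_n(1)}q^{\ell(n-1)}.
\]
The factor $q^4$ can be omitted when $\ell\geq10$ and $\frac{\ell-1}{\ell-9}\leq\frac{\sqrt d}{8}$.
\end{theorem}

If the constant is allowed to depend on $q$, such a bound is known for all $d\geq5$ by \cite{PS}.

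The idea is to treat $t$ as one more coordinate. We ask a form $g$ to vanish on $f=0$ to some order $m_p$ at every rational point modulo $p$, for many primes $p$ at once. These conditions are linear over $\FF_q$, and they force $\prod_pp^{m_p}$ to divide $g(\xi)$ at every point $\xi$ that we want to count. If $g(\xi)$ has smaller degree than this product, it is zero. Comparing the numbers of conditions and unknowns produces $g$ (Proposition \ref{prop: count}).

This one step replaces the local and global determinant estimates, the Bombieri--Vaaler type lemma and the change of coordinates in \cite{Ver}. It also makes a separate construction for affine varieties unnecessary. The primes of bad reduction are counted directly (Lemma \ref{lem: fibres}), so we need neither effective Noether forms nor the estimates of Cafure and Matera, and we never distinguish between characteristics.

Several ingredients are borrowed. Using all small primes together, with points counted by multiplicity, is due to Salberger \cite{Sal}. That large coefficients of $f$ pay for its bad primes is Walsh's idea \cite{Wal15}, building on \cite{EV}. Weighting monomials by a box goes back to \cite{HB}. Auxiliary polynomials found by counting unknowns are classical, and occur in related counting problems in \cite{Wil, Wal14}. For a different reformulation of the global method, through slopes, see \cite{Liu}. Section \ref{sec: growth} follows the plan of \cite{BHS, CCDN, Ver}, with cruder projections.

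\paragraph{Notation.} We write $A\ll B$ or $A=O(B)$ with absolute constants, unless a subscript shows a dependence. We put $u_+=\max\{u,0\}$ and $L=\ell-1$. A polynomial over $\FF_q[t]$ is primitive if its coefficients are coprime, and $\deg_tf$ is the largest degree of a coefficient. The zero polynomial is not irreducible. Primes $p$ are monic irreducible elements of $\FF_q[t]$, and $|p|=q^{\deg p}$. The factorization of $t^{q^j}-t$ gives
\begin{equation}\label{eq: primes}
q^j-2q^{j/2}\leq\sum_{\deg p=j}\deg p\leq q^j.
\end{equation}

We use three classical results.
\begin{itemize}
\item B\'ezout's theorem. By slicing, it gives the \emph{trivial bound}: an affine variety of pure dimension $m$ and degree $\delta$ has at most $\delta(\#E)^m$ points with coordinates in a finite set $E$.
\item Bertini's theorem \cite{Jou}. Let $f$ be an absolutely irreducible form in at least three variables, let $A$ be a matrix of indeterminates with three columns, and let $y=(y_0,y_1,y_2)$. Then $f(Ay)$ is absolutely irreducible over the field obtained by adjoining the entries of $A$. Moreover, a generic line meets $f=0$ in $\deg f$ distinct points.
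\item Weil's bound \cite{Weil}. An absolutely irreducible projective plane curve of degree $d$ over $\FF_Q$ has at most $Q+1+(d-1)(d-2)\sqrt Q$ smooth rational points.
\end{itemize}

\section{Preliminary estimates}

In this section and the next, $n\geq1$ is the dimension of the hypersurface. For curves, Lemma \ref{lem: planes} and the second paragraph of the proof of Lemma \ref{lem: points} are not needed.

\paragraph{Reducible fibres.} In characteristic zero or greater than $d(d-1)$, the next lemma follows from the work of Ruppert \cite{Rup} and Gao \cite{Gao}. For pencils see \cite{Lor}. Like Kaltofen \cite{Kal}, whose forms give $O(d^6e)$, we test irreducibility by expanding at a smooth point. The saving is that the resulting polynomial vanishes to high order at each reducible fibre.

\begin{lemma}\label{lem: fibres}
Let $k$ be an algebraically closed field. Let $f\in k[t][x_0,\dots,x_{n+1}]$ be a form of degree $d$, absolutely irreducible over $k(t)$, with $\deg_tf\leq e$. Then $f|_{t=a}$ is irreducible for all but at most $66d^2e$ values $a\in k$.
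\end{lemma}

\begin{proof}
Enlarge $k$, restrict to a generic plane and dehomogenize. By Bertini we may then assume that $f\in k[t][x,y]$ and that $\phi(y)=f(0,y)$ has $d$ distinct roots in $\overline{k(t)}$. Discard the at most $2de$ values $a$ at which the leading coefficient or the discriminant of $\phi$ vanishes.

Let $\eta$ be a variable and put $\mm=(x,y-\eta)$. Form the matrix whose columns are the Taylor expansions at $(0,\eta)$, modulo $\mm^{d^2}$, of
\begin{enumerate}
\item[(i)] a basis of the polynomials in $k[x,y]$ of degree less than $d$,
\item[(ii)] the polynomials $x^i(y-\eta)^jf$ with $i+j<d^2-1$.
\end{enumerate}
It has at most $d^4$ rows, and its entries have degree at most $e$ in $t$ and at most $d$ in $\eta$.

When $\eta$ is a root of $\phi$, the columns are independent over $\overline{k(t)}$. Indeed, a relation reads $G+uf\in\mm^{d^2}$ with $\deg G<d$ and $\deg u<d^2-1$. Then $G$ vanishes to order at least $d^2$ at the smooth point $(0,\eta)$ of the irreducible curve $f=0$, so $G=0$ by B\'ezout. Since $f\notin\mm^2$, also $u=0$. As $k$ is infinite, some $k$-linear combination $D(t,\eta)$ of the maximal minors is therefore non-zero at all roots of $\phi$. Hence the resultant $R(t)=\operatorname{Res}_\eta(\phi(\eta),D)$ is non-zero, and
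\[
\deg R\leq d\cdot d^4e+d^5\cdot e=2d^5e.
\]

Now suppose that $a$ was not discarded and that $f|_{t=a}=g_1g_2$ with $1\leq\delta=\deg g_1\leq d/2$. Put $\tau=t-a$. By Hensel's lemma all roots of $\phi$ lie in $k[[\tau]]$. Exactly $\delta$ of them reduce to roots of $g_1(0,y)$, and these do not reduce to roots of $g_2(0,y)$. For such a root $\eta$, the element $g_2$ is a unit in $k[[\tau]][x,y]/\mm^{d^2}$. In this ring we thus have $g_1\in(f,\tau)$ and $g_1^j\in(f,\tau^j)$, while the columns (ii) span the ideal $(f)$.

Choose the basis (i) adapted to the filtration by divisibility by powers of $g_1$. This only multiplies $D$ by a non-zero constant. After subtracting a combination of the columns (ii), the column of a multiple of $g_1^j$ becomes divisible by $\tau^j$. For $1\leq j\leq d/(2\delta)$, the multiples of $g_1^j$ of degree less than $d$ form a space of dimension $\binom{d-j\delta+1}{2}\geq d^2/8$. So
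\[
\operatorname{ord}_\tau D(t,\eta)\geq\Big\lfloor\frac{d}{2\delta}\Big\rfloor\frac{d^2}{8}\geq\frac{d^3}{32\delta}.
\]
Up to a unit of $k[[\tau]]$, the resultant is the product of the $D(t,\eta)$ over all roots of $\phi$. Thus $R$ vanishes at $a$ to order at least $d^3/32$, and there are at most $64d^2e$ such $a$.
\end{proof}

\begin{lemma}\label{lem: planes}
Let $f\in F[x_0,\dots,x_{n+1}]$ be an absolutely irreducible form of degree $d$ over a field $F$. Choose the entries of an $(n+2)\times3$ matrix $A$ independently and uniformly from a finite set $E\subseteq F$. Then $f(Ay)$ fails to be absolutely irreducible with probability $O_n(d^3/\#E)$.
\end{lemma}

\begin{proof}
With indeterminate entries, $f(Ay)$ is absolutely irreducible and has degree at most $d$ in each entry. Specialize the entries one at a time. At each step apply Lemma \ref{lem: fibres} with the current entry as $t$, and with $k$ the algebraic closure of the field generated over $F$ by the later entries. At most $66d^3$ values destroy absolute irreducibility.
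\end{proof}

\paragraph{Points modulo a prime.} We need the following form of the Lang--Weil estimate \cite{LW}.

\begin{lemma}\label{lem: points}
Let $f\in\FF_Q[x_0,\dots,x_{n+1}]$ be an absolutely irreducible form of degree $d$, with $Q\geq d^4$. Counted with multiplicity, $f=0$ has at most $Q^n(1+O_n(d^2Q^{-1/2}))$ points in $\PP^{n+1}(\FF_Q)$.
\end{lemma}

\begin{proof}
Some partial derivative of $f$ is non-zero, and hence coprime to $f$. By the trivial bound there are $O(d^2Q^{n-1})$ singular rational points. Each has multiplicity at most $d$, so their contribution fits in the error term. For $n=1$, Weil's bound finishes the proof.

For $n>1$, choose $A$ as in Lemma \ref{lem: planes} with $E=\FF_Q$, and independently a uniform non-zero $y\in\FF_Q^3$. Then $Ay$ is uniform in $\FF_Q^{n+2}$. Given $A$, the probability that $f(Ay)=0$ is at most $Q^{-1}+O(d^2Q^{-3/2})$ if $f\circ A$ is absolutely irreducible, and at most $2d/Q$ if $f\circ A\neq0$. Finally, $f\circ A=0$ requires $f$ to vanish at the first two columns of $A$, which has probability at most $d^2/Q^2$. So the proportion of zeros of $f$ in $\FF_Q^{n+2}$ is at most $Q^{-1}+O_n(d^2Q^{-3/2}+d^4Q^{-2})$. This suffices because $Q\geq d^4$.
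\end{proof}

\paragraph{A sum over primes.} Let $f\in\FF_q[t][x_0,\dots,x_{n+1}]$ be a primitive absolutely irreducible form of degree $d$. Call a prime $p$ \emph{good} if $f\bmod p$ is absolutely irreducible, and \emph{bad} otherwise. One number will record how far the reductions of $f$ exceed the expected $|p|^n$ points.

\begin{definition}
Let $n_p$ be the number of rational points of the projective hypersurface $f\bmod p$, counted with multiplicity. Put $\nu_p=\max\{|p|,n_p^{1/n}\}$ and define $c(f)$ by
\[
\log_qc(f)=\sum_p\Big(\frac1{|p|}-\frac1{\nu_p}\Big)\deg p.
\]
\end{definition}

\begin{lemma}\label{lem: sum}
We have $c(f)\ll_nd^4+d^2\deg_tf$. Moreover, for every $y>0$,
\begin{equation}\label{eq: mertens}
\sum_p\Big(\frac1{\nu_p}-\frac1y\Big)_+\deg p\geq\log_q\frac{y}{c(f)}-1-\frac5{\log q}.
\end{equation}
\end{lemma}

\begin{proof}
Put $e=\deg_tf$. A bad prime $p$ has $\deg p$ roots in $\overline{\FF}_q$, so by Lemma \ref{lem: fibres} the degrees of the bad primes add up to $O(d^2e)$. By \eqref{eq: primes}, the primes of degree $j$ contribute at most $1$ to $\log_qc(f)$. If $q^j\geq d^4$, the good ones contribute $O_n(d^2q^{-j/2})$ by Lemma \ref{lem: points}, and the bad ones $O(d^2eq^{-j})$. Hence, with $T=C_n(d^4+d^2e)$ and $C_n$ large,
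\[
\log_qc(f)\leq\sum_{j\geq1}\min\{1,(T/q^j)^{1/2}\}\leq\int_0^\infty\min\{1,(T/q^x)^{1/2}\}\,dx=\log_qT+\frac2{\log q}.
\]
This is the first claim. Replacing $\nu_p$ by $|p|$ increases the left side of \eqref{eq: mertens} by at most $\log_qc(f)$. By \eqref{eq: primes} the resulting sum is at least
\[
\sum_{j\geq1}\Big(1-\frac{q^j}y\Big)_+-2\sum_{j\geq1}q^{-j/2}\geq\int_1^\infty\Big(1-\frac{q^x}y\Big)_+dx-\frac4{\log q}\geq\log_qy-1-\frac5{\log q}.\qedhere
\]
\end{proof}

\section{Points of bounded height on curves}

\paragraph{The dimension count.} Keep $f$ as above, and fix integers $h_0,\dots,h_{n+1}\geq0$ with average $\bar h$. Let $S$ be the set of coprime tuples $\xi\in\FF_q[t]^{n+2}$ with $f(\xi)=0$ and $\deg\xi_i\leq h_i$ for all $i$. An \emph{auxiliary form} is a form over $\FF_q[t]$ which vanishes on $S$ and is not divisible by $f$.

Give $t$ weight $1$ and $x_i$ weight $h_i$, and let the weight of a polynomial be the largest weight of its monomials. Weights add under multiplication, and $\deg g(\xi)$ is at most the weight of $g$ for $\xi\in S$. Let $w$ be the weight of $f$. Let $r_M$ be the number of monomials of degree $M$ in $n+2$ variables, so that $r_M=\binom{M+n+1}{n+1}$ for $M\geq0$ and $r_M=0$ for $M<0$.

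\begin{proposition}\label{prop: count}
Let $M\geq d$ and $s=r_M-r_{M-d}$. Suppose that $m_p\geq0$ are integers, almost all zero, with
\begin{equation}\label{eq: count}
\sum_p\big(sm_p-n_pr_{m_p-1}\big)\deg p>sM\bar h-r_{M-d}(w-d\bar h).
\end{equation}
Then there is an auxiliary form of degree $M$.
\end{proposition}

\begin{proof}
Let $V$ be the $\FF_q[t]$-module of forms of degree $M$ modulo multiples of $f$. It is torsion-free because $f$ is primitive, and hence free of rank $s$. All dimensions below are over $\FF_q$.

We first count conditions. Let $P$ be a rational point of $f\bmod p$, of multiplicity $\mu_P$. In a standard affine chart containing it, $P$ corresponds to a maximal ideal $\mm_P=(p,z_1-a_1,\dots,z_{n+1}-a_{n+1})$ of $\FF_q[t][z_1,\dots,z_{n+1}]$. The associated graded ring is a polynomial ring in $n+2$ variables over $\FF_q[t]/(p)$, in which the initial form of $f$ has some degree $\mu\leq\mu_P$. So the ideal $(f)+\mm_P^m$ has codimension
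\[
\sum_{i<m}(r_i-r_{i-\mu})\deg p\leq\mu_Pr_{m-1}\deg p.
\]
Let $\Lambda\subseteq V$ consist of the forms whose dehomogenization lies in $(f)+\mm_P^{m_p}$ for all $p$ and $P$. For every $j\geq0$ we get
\[
\dim V/t^j\Lambda\leq js+\sum_pn_pr_{m_p-1}\deg p.
\]
Every $\xi\in S$ reduces modulo $p$ to some $P$. Evaluation at $\xi$ in the chart of $P$ kills $f$ and sends $\mm_P$ into $p\FF_q[t]_{(p)}$. Therefore, for $g\in t^j\Lambda$, the value $g(\xi)$ is divisible by $t^j\prod_pp^{m_p}$, a polynomial of degree $W=j+\sum_pm_p\deg p$.

Next we count unknowns, taking $j$ large. A monomial of degree $M$ in the $x_i$ has weight $M\bar h$ on average, so the forms of degree $M$ and weight less than $W$ make up a space of dimension $r_M(W-M\bar h)$. The multiples of $f$ in this space are the $uf$ with $u$ of degree $M-d$ and weight less than $W-w$. So its image in $V$ has dimension
\[
r_M(W-M\bar h)-r_{M-d}\big(W-w-(M-d)\bar h\big)=s(W-M\bar h)+r_{M-d}(w-d\bar h).
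\]
By \eqref{eq: count} this exceeds $\dim V/t^j\Lambda$. Hence some $g$ of weight less than $W$ represents a non-zero element of $t^j\Lambda$. For $\xi\in S$, the value $g(\xi)$ has degree less than $W$ and a divisor of degree $W$, so it is zero.
\end{proof}

\paragraph{The main estimate.} It remains to choose $M$ and the $m_p$.

\begin{theorem}\label{thm: main}
There is an auxiliary form of degree
\[
M\ll_nd^{-1/n}c(f)\,q^{1+\theta}+d^{1-1/n}\bar h\log q+d,\qquad\text{where }\theta=\frac{h_0+\dots+h_{n+1}-w/d}{nd^{1/n}}.
\]
\end{theorem}

\begin{proof}
If $w>2^{n+3}d\bar h$, take $M=2d$ and all $m_p=0$. Then $s\leq r_{2d}\leq2^{n+1}r_d$, so the right side of \eqref{eq: count} is negative and we are done.

Otherwise let $M\geq2d+d^{1-1/n}\bar h\log q$ and put $\sigma=(n!s)^{1/n}$. From $s=\sum_{i=M-d+1}^M\binom{i+n}n$ we obtain
\[
M-d\leq\frac{\sigma}{d^{1/n}}\leq M+n,\qquad\frac{r_{M-d}}{sM}=\frac{1+O_n(d/M)}{(n+1)d}.
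\]
Since $w\ll_nd\bar h$, the right side of \eqref{eq: count} divided by $\frac n{n+1}s\sigma$ is
\[
\frac{n+1}{nd^{1/n}}\Big(\bar h-\frac{w-d\bar h}{(n+1)d}\Big)+O_n\Big(\frac{d^{1-1/n}\bar h}M\Big)=\theta+O_n\Big(\frac1{\log q}\Big).
\]
Take $m_p=(\lfloor\sigma/\nu_p\rfloor-n)_+$, which is zero for $|p|>\sigma$. If $m_p>0$ then
\[
n_pr_{m_p-1}\leq\frac{m_p\,\nu_p^n(m_p+n)^n}{(n+1)!}\leq\frac{m_p\sigma^n}{(n+1)!}=\frac{sm_p}{n+1}.
\]
So the left side of \eqref{eq: count} divided by $\frac n{n+1}s\sigma$ is at least
\[
\sum_p\frac{m_p}\sigma\deg p\geq\sum_p\Big(\frac1{\nu_p}-\frac{n+1}\sigma\Big)_+\deg p\geq\log_q\frac\sigma{c(f)}-1-O_n\Big(\frac1{\log q}\Big),
\]
by \eqref{eq: mertens}. Thus \eqref{eq: count} holds once $\sigma\geq C_nc(f)q^{1+\theta}$ for a suitable constant $C_n$. As $\sigma\geq d^{1/n}M/2$, the theorem follows.
\end{proof}

\begin{remark}\label{rem: not absolutely}
As usual, a polynomial $f$ which is irreducible over $K$ but not over $\overline K$ causes no trouble. Its irreducible factors over $\overline K$ are conjugate up to scalars, so each of them vanishes at all $K$-points of $f=0$. Expanding one factor in a $K$-basis of $\overline K$ gives a non-zero polynomial over $K$ of degree less than $d$ that vanishes at these points. It is homogeneous if $f$ is.
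\end{remark}

\begin{proof}[Proof of Theorem \ref{thm: projective}]
By Remark \ref{rem: not absolutely} and B\'ezout we may assume that $f$ is absolutely irreducible. Apply Theorem \ref{thm: main} with $n=1$ and all $h_i=L$. With $e=\deg_tf$ we have $w=dL+e$ and $\theta=2L/d-e/d^2$. By Lemma \ref{lem: sum},
\[
c(f)q^{-e/d^2}\ll d^4(1+e/d^2)2^{-e/d^2}\ll d^4.
\]
Also $L\log q\leq dq^{L/d}$. So there is an auxiliary form of degree $O(d^3q^{1+2L/d})$, and it meets the curve in $O(d^4q^{1+2L/d})$ points.
\end{proof}

\begin{remark}
Theorem \ref{thm: main} contains the general estimate \cite[Thm.\,3.1]{Ver}. For all $h_i=L$ and $e=\deg_tf$, that result provides an auxiliary form of degree
\[
\ll_{\epsilon,n}d^{-1/n}q^\beta b(f)\,q^{1+\epsilon+\frac{(n+1)L-e/d}{nd^{1/n}}}+q^\epsilon d^{1-1/n}L+q^{1+\epsilon}d^{[7,\frac{14}3-\frac1n,3]}.
\]
Here $\beta=0$ in very large characteristic and $\beta=\lfloor\frac{14}3\log_qd\rfloor$ otherwise, and $\log_qb(f)$ is the sum of $\deg p/|p|$ over the bad primes of degree greater than $\beta$. Since $w=dL+e$, we only have to check that $c(f)\ll_{\epsilon,n}q^\beta b(f)$. The primes of degree at most $\beta$ contribute at most $\beta$ to $\log_qc(f)$, and the remaining bad primes at most $\log_qb(f)$. For $j>\beta$ we have $d^2q^{-j/2}\leq q^{-\gamma j}$ with $\gamma=\min\{1/14,\epsilon/2\}$. So by Lemma \ref{lem: points} the remaining good primes contribute $O_n(\sum_{j\geq1}q^{-\gamma j})=O_{\epsilon,n}(1/\log q)$.
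\end{remark}

\paragraph{Affine curves.} Integral points correspond to the choice $h_0=0$.

\begin{lemma}\label{lem: affine}
Let $f\in\FF_q[t][x_1,\dots,x_{n+1}]$ be primitive and irreducible of degree $d$. The points counted by $N_\mathrm{aff}(f;\ell)$ are zeros of a polynomial $g$, not divisible by $f$, with
\[
\deg g\ll_nd^{3-1/n}(\ell+d)\,q^{1+L/d^{1/n}}.
\]
\end{lemma}

\begin{proof}
By Remark \ref{rem: not absolutely} we may assume that $f$ is absolutely irreducible. Apply Theorem \ref{thm: main} to its homogenization $F$, with $h_0=0$ and $h_i=L$ for $i\geq1$. Then $w=dL+u$ for some $u\geq0$, and $\theta\leq L/d^{1/n}-u/(nd^2)$. Since $\deg_tF\leq w$, Lemma \ref{lem: sum} gives
\[
c(F)q^\theta\ll_n(d^4+d^3L+d^2u)\,2^{-u/(nd^2)}q^{L/d^{1/n}}\ll_nd^3(\ell+d)\,q^{L/d^{1/n}}.
\]
Also $d^{1-1/n}L\log q\leq dq^{L/d^{1/n}}$. Now set $x_0=1$ in the auxiliary form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: affine}]
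Take $n=1$ in Lemma \ref{lem: affine}. By B\'ezout, $N_\mathrm{aff}(f;\ell)\leq d\deg g$.
\end{proof}

\section{Dimension growth for hypersurfaces}\label{sec: growth}

From now on $d\geq64$. Put $\kappa=0$ if $\ell\geq10$ and $\frac{\ell-1}{\ell-9}\leq\frac{\sqrt d}8$, and $\kappa=1$ otherwise. In both cases
\begin{equation}\label{eq: kappa}
1+L/\sqrt d\leq\kappa+L/8.
\end{equation}

\paragraph{Surfaces.} We cover the points of an affine surface by curves and count on each curve.

\begin{proposition}\label{prop: surfaces}
Let $f\in\FF_q[t][x_1,x_2,x_3]$ have degree $d$, and suppose that its degree $d$ part $f_d$ is absolutely irreducible. Then $N_\mathrm{aff}(f;\ell)\ll d^{25}q^{\ell+1+4\kappa}$.
\end{proposition}

\begin{proof}
The polynomial $f$ is absolutely irreducible, and we may take it primitive. By Lemma \ref{lem: affine}, B\'ezout and \eqref{eq: kappa}, the points to be counted lie on integral curves over $K$, contained in the surface, of total degree
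\[
D\ll d^5\ell q^{\kappa+L/8}.
\]

Consider first the lines among these curves. Those containing at most one of the points contribute at most $D$. Any other line has a direction $v\in\PP^2(K)$ with $f_d(v)=0$ and $h(v)\leq L$, and it contains $q^{\ell-h(v)}$ of the points. The surface contains at most $d^2$ lines of a given direction. Indeed, change coordinates so that $v=(0:0:1)$ and write $f=\sum_jc_j(x_1,x_2)x_3^j$. The variable $x_3$ occurs, because $f_d$ is not a binary form. Hence the $c_j$ have no common factor, and so have at most $d^2$ common zeros. By Theorem \ref{thm: projective} for the curve $f_d=0$, these lines contribute
\[
\ll d^2\sum_{i=0}^Ld^4q^{1+2i/d}q^{\ell-i}\ll d^6q^{\ell+1}.
\]

Now let $\Gamma$ be one of the curves, of degree $\delta\geq2$. Some coordinate, say $x_1$, is transcendental over $K$ on $\Gamma$. Two coordinate projections of $\Gamma$ are defined by primitive irreducible polynomials $P_2(x_1,x_2)$ and $P_3(x_1,x_3)$, of degree at most $\delta$. These are coprime since $P_i$ involves $x_i$, so $\delta\leq\deg P_2\deg P_3$. Say $\deg P_2\geq\sqrt\delta$. Each plane $x_1=a$ meets $\Gamma$ in at most $\delta$ points. By Theorem \ref{thm: affine}, the contribution of $\Gamma$ is therefore at most
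\[
\delta N_\mathrm{aff}(P_2;\ell)\ll\delta^5\ell q^{1+L/\deg P_2}.
\]
We always have $\deg P_2\geq2$, and $\deg P_2\geq4$ when $\delta\geq10$. Summing over the curves gives
\[
N_\mathrm{aff}(f;\ell)\ll d^6q^{\ell+1}+\ell q\big(Dq^{L/2}+D^5q^{L/4}\big)\ll d^6q^{\ell+1}+d^{25}\ell^6q^{1+5\kappa+7L/8}.
\]
The claim follows because $\ell^6\ll q^{L/8}$ and $5\kappa\leq1+4\kappa$.
\end{proof}

\paragraph{The general case.} We cut the affine cone into parallel surfaces.

\begin{proof}[Proof of Theorem \ref{thm: growth}]
Let the primitive form $f$ define $X$. If $f$ is not absolutely irreducible, Remark \ref{rem: not absolutely} and the trivial bound in $\AA^{n+1}$ give $N(X;\ell)\leq d^2q^{\ell(n-1)}$. So assume that it is, in which case $n\geq2$.

Let $\lambda\geq0$ be the least integer with $q^{\lambda+1}>C_nd^3$, where $C_n$ is large. Then $q^\lambda\ll_nd^3$. By Lemma \ref{lem: planes} there is an $(n+1)\times3$ matrix $A$ over $\FF_q[t]$, with entries of degree at most $\lambda$, such that $f(Ay)$ is absolutely irreducible. This forces $A$ to have rank $3$, and we may assume that its rows $0,1,2$ are independent. For $3\leq i\leq n$, let $\psi_i(x)$ be the minor of the matrix $(A\mid x)$ on the rows $0,1,2,i$. These linear forms cut out the image of $A$, and each takes at most $q^{\ell+3\lambda}$ values on tuples of height less than $\ell$.

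Once these $n-2$ values are fixed, $x_3,\dots,x_n$ are affine functions of $x_0,x_1,x_2$ over $K$. Substituting them in $f$ gives a polynomial in three variables whose degree $d$ part is $f(Ay)$, up to an invertible linear substitution. After clearing denominators, Proposition \ref{prop: surfaces} applies to it. Every projective point has $q-1$ coprime representatives, so
\[
N(X;\ell)\leq\frac{N_\mathrm{aff}(f;\ell)}{q-1}\ll q^{(\ell+3\lambda)(n-2)}d^{25}q^{\ell+4\kappa}\ll_nq^{4\kappa}d^{O_n(1)}q^{\ell(n-1)}.\qedhere
\]
\end{proof}

\end{document}
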